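\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}

\begin{document}
\title{Long sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Choi, Lam, and Reznick showed in 1995 that every sum of squares of degree
$2d$ in $n$ real variables is a sum of at most $\sqrt{2\binom{n+2d}{n}}$
squares. We prove that this bound is sharp up to an absolute constant
factor, for all $n\ge2$ and $d\ge1$. In particular, for fixed $n$ the
number of squares needed grows like $d^{n/2}$. For $n\ge3$, Scheiderer
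had obtained this rate under a conjecture of Iarrobino and Kanev; our
proof is unconditional. It adapts a construction of uniform determinantal
representations due to Boralevi, van Doornmalen, Draisma, Hochstenbach,
and Plestenjak. We close with some open questions.
\end{abstract}

\noindent{\bf Key words.} Sum of squares, Pythagoras number, Gram matrix,
additive basis.

\noindent{\bf AMS subject classifications.} 11E25, 14P05, 11B13, 90C22.

\section{Introduction and results}

Suppose that a real polynomial $f$ in $n$ variables, of degree at most
$2d$, can be written as
\[ f=q_1^2+\cdots+q_r^2,\qquad q_i\in\RR[x_1,\ldots,x_n]. \]
The least possible $r$ is called the {\em length} of $f$. Leading forms
of squares cannot cancel, so every $q_i$ has degree at most $d$.

Lengths are studied in several fields. In {\em real algebra} the subject
begins with Hilbert's theorem that a nonnegative bivariate quartic has
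length at most $3$ \cite{Hilbert}. If denominators are allowed, then
$2^n$ squares suffice in every degree \cite{Pfister}; without
denominators, lengths are unbounded already for $n=2$ \cite{CDLR}. In
{\em algebraic geometry} they are tied to the quadrics and syzygies of
projective varieties \cite{BSSV}. In {\em optimisation}, sums of squares
are found by semidefinite programming \cite{Parrilo}, and the length is
the least rank of a feasible matrix.

\begin{ex}[A quartic of length three]\label{ex:quartic}
Put $z:=1-x-y$ and $f:=(xy)^2+(xz)^2+(yz)^2$. In any representation of
$f$, each $q_i$ vanishes at the real zeros $(0,0),(1,0),(0,1)$ of $f$.
So $q_i$ is a combination of $xy,xz,yz$, with coefficient vector
$c_i\in\RR^3$, say. The six pairwise products of these quadrics are
linearly independent, which forces $\sum_i c_ic_i^T=I_3$. Hence $f$ has
length $3$.\hfill$\clubsuit$
\end{ex}

This paper is about the worst case.

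\begin{que}
What is the largest length $P(n,d)$ of a sum of squares of degree at most
$2d$ in $n$ variables?
\end{que}

After homogenising, $P(n,d)$ is the {\em Pythagoras number} of forms of
degree $2d$ in $n+1$ variables, often written $p(n+1,2d)$. Classically,
$P(1,d)=2$. The general bounds of Choi, Lam, and Reznick \cite{CLR} read,
in a slightly simplified form,
\begin{equation}\label{eq:CLR}
\binom{n+2d}{n}\Big/\binom{n+d}{n}\ \le\ P(n,d)\ \le\
\sqrt{2\binom{n+2d}{n}}.
\end{equation}
For fixed $d$ both sides have order $n^d$. For fixed $n$ and
$d\to\infty$, however, the left side stays below $2^n$, while the right
side has order $d^{n/2}$.

The closest earlier work is by Scheiderer \cite{Scheiderer}. He proved
$P(2,d)\ge d+1$, which nearly matches Leep's bound $P(2,d)\le d+2$; see
also \cite{BDS}. He further showed that $P(n,d)$ has order $d^{n/2}$ for
every fixed $n\ge3$, {\em provided} that a conjecture of Iarrobino and
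Kanev \cite{IK} on the square of the ideal of general points is true. To
our knowledge, the best unconditional lower bound for fixed $n\ge3$ has
remained linear in $d$. We remove the hypothesis, and we determine the
order of $P(n,d)$ however $n$ and $d$ vary.

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ such that, for all $n\ge2$ and
$d\ge1$,
\[ c\,\sqrt{\binom{n+2d}{n}}\ \le\ P(n,d)\ \le\ \sqrt{2\binom{n+2d}{n}}. \]
Moreover, $P(n,d)\ge\bigl(\frac{d}{4n}\bigr)^{n/2}$. In particular,
$P(n,d)$ has order $d^{n/2}$ for each fixed $n\ge2$.
\end{thm}

Only the lower bounds are new. The idea behind them comes from Boralevi,
van Doornmalen, Draisma, Hochstenbach, and Plestenjak \cite{BDDHP}, who
write all polynomials of degree $d$ as determinants of size $O(d^{n/2})$.
They do so by finding spaces of dimension $O(d^{n/2})$ whose products
span all these polynomials. In two variables their spaces are spanned by
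the maximal minors of bidiagonal matrices; in general they come from a
splitting of binary digits, which they credit to Blokhuis. We also need a
small space with many products, but ours must be defined by real zeros,
as in Example~\ref{ex:quartic}. We achieve this by using minors in two of
the variables and digits in all the others.

Section~\ref{sec:problem} reduces the question to the construction of
such spaces. Section~\ref{sec:first} treats two variables. In
Section~\ref{sec:second} we add the remaining variables and settle the
case of fixed $n$. In Section~\ref{sec:many} we replace the digit sets by
random sets, which makes the constant independent of $n$.
Section~\ref{sec:outlook} lists what remains open.

\section{Problem formulation and real zeros}\label{sec:problem}

Write $F_d$ for the space of polynomials of degree at most $d$ in
$\RR[x_1,\ldots,x_n]$. For spaces $U,V$ of polynomials, $U\cdot V$
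denotes the span of all $uv$ with $u\in U$ and $v\in V$. For completeness
we first recall the argument of \cite{CLR} for the upper bound.

\begin{proof}[Proof of Theorem~\ref{thm:main}, upper bound]
Let $f=q^Tq$ with $q=(q_1,\ldots,q_r)^T$ and $r$ minimal. Suppose that
$q^TSq=0$ for a real symmetric matrix $S\ne0$. After scaling by a nonzero
real number, the largest eigenvalue of $S$ is $1$. Then $f=q^T(I-S)q$
with $I-S$ positive semidefinite and singular, so $f$ has length less
than $r$, a contradiction. Hence the $q_iq_j$ with $i\le j$ are linearly
independent, and $r^2/2\le\binom{r+1}{2}\le\dim F_{2d}$.
\end{proof}

\begin{de}
A subspace $U\subseteq F_d$ is {\em cut out by real points} if there is a
set $Z\subseteq\RR^n$ such that $U=\{q\in F_d\mid q|_Z=0\}$.
\end{de}

Scheiderer \cite{Scheiderer} uses such spaces with $Z$ in general
position, and needs the products of a basis of $U$ to be linearly
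independent. We combine his idea with the parameter count of \cite{CLR}.
It is then enough that a fixed proportion of the products be independent.

\begin{lm}\label{lm:count}
If $U\ne0$ is cut out by real points, then
$P(n,d)\ge\dim(U\cdot U)/\dim U$.
\end{lm}

\begin{proof}
Let $\Sigma$ be the set of sums of squares of elements of $U$. It is the
image of the positive semidefinite cone under the linear surjection
$\operatorname{Sym}^2U\to U\cdot U$, so it has nonempty interior in
$U\cdot U$. Put $r:=P(n,d)$. Each $f\in\Sigma$ equals
$q_1^2+\cdots+q_r^2$ for some $q_i\in F_d$. As $f$ vanishes on the real
set $Z$ that defines $U$, so do the $q_i$, and therefore $q_i\in U$. Thus
the image of the polynomial map
\[ U^r\to U\cdot U,\qquad (q_1,\ldots,q_r)\mapsto q_1^2+\cdots+q_r^2 \]
has nonempty interior. This implies $r\dim U\ge\dim(U\cdot U)$.
\end{proof}

The choice $U=F_d$ gives the left side of \eqref{eq:CLR}. Our goal is a
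space $U$ with $\dim(U\cdot U)$ of the order of $\dim F_{2d}$, and with
$\dim U$ of the order of its square root.

\section{A first construction}\label{sec:first}

In this section there are two variables, $s$ and $t$. For integers
$i,j\ge0$ put
\[ \ell_i:=s+it+i^2,\qquad z_{ij}:=(ij,\,-i-j)\in\RR^2. \]
Then $\ell_k(z_{ij})=(k-i)(k-j)$. So for $i\ne j$ the lines $\ell_i=0$
and $\ell_j=0$ meet in $z_{ij}$, and no other line of the family passes
through that point. Up to sign, the maximal minors of the
$e\times(e+1)$-matrix
\[
\begin{bmatrix}
\ell_0&-\ell_1&&\\ &\ddots&\ddots&\\ &&\ell_{e-1}&-\ell_e
\end{bmatrix}
\qquad\text{are}\qquad
g_{e,i}:=\frac{\ell_0\ell_1\cdots\ell_e}{\ell_i},\quad 0\le i\le e.
\]
For $e\ge0$ and $0\le k\le e+1$ define
\begin{align*}
G_{e,k}&:=\langle g_{e,i}\mid 0\le i<k\rangle,\\
Z_e&:=\{z_{ij}\mid 0\le i<j\le e\},\\
Z_{e,k}&:=Z_e\cup\{z_{i,e+1}\mid k\le i\le e\}.
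\end{align*}
Whatever the value of $k$, we have
\begin{equation}\label{eq:nested}
Z_e\subseteq Z_{e,k}\subseteq Z_{e+1}.
\end{equation}
The sets $Z_e$ are known as star configurations \cite{GHM}, and the
interpolation argument in the next proof is that of Chung and Yao
\cite{ChungYao}.

\begin{lm}\label{lm:plane}
The space $G_{e,k}$ has dimension $k$, and it consists of all polynomials
in $\RR[s,t]$ of degree at most $e$ that vanish on $Z_{e,k}$.
\end{lm}

\begin{proof}
For $0\le i<j\le e+1$, the polynomial
$\ell_0\cdots\ell_{e+1}/(\ell_i\ell_j)$ has degree $e$, is nonzero at
$z_{ij}$, and vanishes on the rest of $Z_{e+1}$. These $\binom{e+2}{2}$
polynomials are therefore a basis of the polynomials of degree at most
$e$. A combination of them vanishes on $Z_{e,k}$ if and only if it
involves only pairs with $z_{ij}\notin Z_{e,k}$. These are the pairs
$(i,e+1)$ with $i<k$, and they give the $g_{e,i}$.
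\end{proof}

\begin{lm}\label{lm:products}
If $k\le\min\{e,e'\}+1$, then
$\dim(G_{e,k}\cdot G_{e',k})=\binom{k+1}{2}$.
\end{lm}

\begin{proof}
After division by a common factor, the products $g_{e,i}\,g_{e',j}$
become the rational functions $1/(\ell_i\ell_j)$ with $0\le i\le j<k$.
Suppose that $\sum_{i\le j}c_{ij}/(\ell_i\ell_j)=0$, and put
$c_{ji}:=c_{ij}$. Multiplying by $\ell_i^2$ and restricting to the line
$\ell_i=0$ gives $c_{ii}=0$. Multiplying by $\ell_i$ and restricting then
gives $\sum_{j\ne i}c_{ij}/\ell_j=0$ on that line. There the functions
$1/\ell_j$ have their poles at the distinct points $z_{ij}$, so all
$c_{ij}$ vanish.
\end{proof}

\begin{ex}
By these lemmas, the reasoning of Example~\ref{ex:quartic} applies to
$g_{d,0}^2+\cdots+g_{d,d}^2$ and shows that it has length $d+1$. This
recovers Scheiderer's bound for $n=2$.\hfill$\clubsuit$
\end{ex}

\section{A second construction}\label{sec:second}

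Now let $n=m+2$, and call the variables $s,t,y_1,\ldots,y_m$. For a
vector $\beta$ write $|\beta|:=\sum_i\beta_i$, and put
$\Delta_{m,d}:=\{\beta\in\ZZ_{\ge0}^m\mid|\beta|\le d\}$.

\begin{de}
We write $\sigma(m,d)$ for the largest value of $|B+B|/|B|$ over all
nonempty sets $B\subseteq\Delta_{m,d}$.
\end{de}

The span of the monomials $y^\beta$ with $\beta\in B$ has $|B+B|$
independent products, but in general it is not cut out by real points.
The two extra variables repair this. Because of \eqref{eq:nested}, we can
decide for each exponent $\beta$ separately whether it is to occur.

\begin{prop}\label{prop:transfer}
For $n\ge2$ and $0\le e\le d$ we have
\[ P(n,d)\ \ge\ \frac{e+2}{2}\,\sigma(n-2,\,d-e). \]
\end{prop}

\begin{proof}
Let $B\subseteq\Delta_{m,d-e}$ be nonempty. For $\beta\in\Delta_{m,d}$
put $k_\beta:=e+1$ if $\beta\in B$, and $k_\beta:=0$ otherwise. Since
$k_\beta\le d-|\beta|+1$, we may define
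\[ G^\beta:=G_{d-|\beta|,\,k_\beta},\qquad
   Z^\beta:=Z_{d-|\beta|,\,k_\beta},\qquad
   [y]_\beta:=\prod_{i=1}^m\prod_{j=0}^{\beta_i-1}(y_i-j). \]
Every $q\in F_d$ has a unique expansion
$q=\sum_{\beta\in\Delta_{m,d}}[y]_\beta\,q_\beta(s,t)$ with
$\deg q_\beta\le d-|\beta|$. We claim that
\[ U:=\bigoplus_{\beta\in B}\,[y]_\beta\,G^\beta
   \quad\text{is cut out by}\quad
   Z:=\bigcup_{\gamma\in\Delta_{m,d}}Z^\gamma\times\{\gamma\}
   \subseteq\RR^2\times\RR^m. \]
Indeed, for $\gamma\in\Delta_{m,d}$ we have $[\gamma]_\beta=0$ unless
$\beta\le\gamma$ in every coordinate. Hence
\begin{equation}\label{eq:triangular}
q(s,t,\gamma)=[\gamma]_\gamma\,q_\gamma(s,t)
 +\sum_{\beta\le\gamma,\ \beta\ne\gamma}[\gamma]_\beta\,q_\beta(s,t),
\qquad [\gamma]_\gamma\ne0.
\end{equation}
Each $\beta$ in the sum has $|\beta|<|\gamma|$, so \eqref{eq:nested}
gives
\[ Z^\gamma\subseteq Z_{d-|\gamma|+1}\subseteq Z_{d-|\beta|}
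   \subseteq Z^\beta. \]
If every $q_\beta$ vanishes on $Z^\beta$, then all terms of
\eqref{eq:triangular} vanish on $Z^\gamma$, so $q$ vanishes on $Z$.
Conversely, if $q$ vanishes on $Z$, then \eqref{eq:triangular} and
induction on $|\gamma|$ show that every $q_\gamma$ vanishes on
$Z^\gamma$. By Lemma~\ref{lm:plane}, this last condition says that
$q_\gamma\in G^\gamma$, and $G^\gamma=0$ for $\gamma\notin B$. This
proves the claim. It also shows that $\dim U=(e+1)|B|$.

Next, for each $\gamma\in B+B$ choose $\beta,\beta'\in B$ with
$\beta+\beta'=\gamma$. Then $U\cdot U$ contains the space
\[ [y]_\beta\,[y]_{\beta'}\,(G^\beta\cdot G^{\beta'}), \]
which has dimension $\binom{e+2}{2}$ by Lemma~\ref{lm:products}. The
factor $[y]_\beta[y]_{\beta'}$ equals $y^\gamma$ plus terms of lower
degree. So the factors belonging to the various $\gamma$ are linearly
independent over $\RR[s,t]$, and the sum of these spaces is direct. Thus
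$\dim(U\cdot U)\ge\binom{e+2}{2}|B+B|$, and Lemma~\ref{lm:count}
completes the proof.
\end{proof}

\begin{re}
Replacing $y^\beta$ by $[y]_\beta$ is the standard way to lift a monomial
ideal to an ideal of points; see \cite{GGR}. By itself it requires the
set of exponents to be closed upwards, whereas the set $B$ above is
arbitrary.
\end{re}

We feed the proposition with the digit sets used in \cite{BDDHP}.

\begin{lm}\label{lm:digits}
For $m,e\ge0$ we have
$\sigma(m,me)\ge\frac12\bigl(\frac{e+1}{4}\bigr)^{m/2}$.
\end{lm}

\begin{proof}
Let $k\ge0$ be maximal with $4^k\le e+1$. Put
\[ D_0:=\Bigl\{\sum_{j=0}^{k-1}b_j4^j\Bigm|b_j\in\{0,1\}\Bigr\},\qquad
   D_1:=\{2a\mid a\in D_0\}. \]
Both sets have $2^k$ elements, and $D_0+D_1=\{0,\ldots,4^k-1\}$. So
$B:=D_0^m\cup D_1^m$ lies in $\Delta_{m,me}$ and satisfies
$|B|\le2\cdot2^{km}$ and $|B+B|\ge4^{km}$. Finally, $4^k>(e+1)/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, lower bound for fixed $n$]
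Take $e:=\lfloor d/n\rfloor$. Then $(n-2)e\le d-e$, so
Proposition~\ref{prop:transfer} and Lemma~\ref{lm:digits} give
\[ P(n,d)\ge\frac{e+2}{4}\Bigl(\frac{e+1}{4}\Bigr)^{(n-2)/2}
   \ge\Bigl(\frac{e+1}{4}\Bigr)^{n/2}
   \ge\Bigl(\frac{d}{4n}\Bigr)^{n/2}.\qedhere \]
\end{proof}

\begin{ex}
For $n=3$ and $k=2$ the digit set is $B=\{0,1,2,4,5,8,10\}$, and
$B+B=\{0,1,\ldots,16,18,20\}$. With $e=d-10$ we obtain
$P(3,d)\ge\frac{19}{14}(d-8)$ for $d\ge10$. From $d=37$ on, this exceeds
the upper bound $d+2$ for two variables.\hfill$\clubsuit$
\end{ex}

\section{Many variables}\label{sec:many}

The sums of the digit sets fill a cube, which occupies only a small part
of the simplex $\Delta_{m,2d}$ when $m$ is large. In this section we
cover a fixed proportion of the simplex itself. Throughout, we write
\[ h:=|\Delta_{m,2d}|=\binom{m+2d}{m}. \]

\begin{prop}\label{prop:doubling}
There is an absolute constant $c_0>0$ such that
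$\sigma(m,d)\ge c_0\sqrt h$ for all $m,d\ge0$.
\end{prop}

We will sample $B$ from a probability measure $\mu$ whose convolution
square $\mu*\mu$ is nowhere much larger than the uniform measure. In one
dimension this is a familiar device of probabilistic number theory
\cite{ErdosRenyi}.

\begin{lm}\label{lm:sample}
Let $\mu$ be a probability measure on $\Delta_{m,d}$ such that
$(\mu*\mu)(\gamma)\le K^{-2}$ for all $\gamma$, where $K>0$. Then
$\sigma(m,d)\ge K/64$.
\end{lm}

\begin{proof}
Since $\sigma(m,d)\ge1$, we may assume that $K>64$. From
$\mu(\beta)^2\le(\mu*\mu)(2\beta)$ we get $\mu(\beta)\le1/K$ for all
$\beta$. Put $R:=\lfloor K/8\rfloor$, draw
$\beta^{(1)},\ldots,\beta^{(R)}$ independently from $\mu$, and let $B$ be
the set of points drawn.

Fix a pair of distinct indices. The probability that some disjoint pair
gives the same sum is at most $\binom R2K^{-2}\le1/128$. A pair that
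shares one index with it gives the same sum only if the two remaining
points coincide, which happens for some such pair with probability at
most $2R/K\le1/4$. So the expected number of pairs whose sum is not
repeated is at least $\frac12\binom R2$. As $|B|\le R$, some outcome has
$|B+B|/|B|\ge(R-1)/4\ge K/64$.
\end{proof}

Our measure is built from the positive numbers $a_j$ defined by
$\sum_{j\ge0}a_jx^j=(1-x)^{-1/2}$. Factoring the generating function
$(1-2x\cos\phi+x^2)^{-1/2}$ of the Legendre polynomials $L_k$ gives
\begin{equation}\label{eq:legendre}
L_k(\cos\phi)=\sum_{j=0}^k a_ja_{k-j}\exp\bigl(\mathrm i(2j-k)\phi\bigr).
\end{equation}
We use Bernstein's inequality \cite[Thm.~7.3.3]{Szego}, which states that
$L_k(\cos\phi)^2<2/(\pi k\sin\phi)$ for $k\ge1$ and $0<\phi<\pi$. It
yields the following weak form of an inequality of Martin \cite{Martin}.

\begin{lm}\label{lm:legendre}
For $k\ge0$ and real $\phi$ we have
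$L_k(\cos\phi)^4\le(1+\frac12k^2\sin^2\phi)^{-1}$.
\end{lm}

\begin{proof}
By symmetry we may assume that $0\le\phi\le\pi/2$. Put $u:=k\sin\phi$. If
$u\ge1$, then Bernstein's inequality gives
$L_k(\cos\phi)^4\le4/(\pi^2u^2)\le(1+u^2/2)^{-1}$.

If $u<1$, then $k\phi\le\pi/2$, so each angle $\theta=(2j-k)\phi$
satisfies $0\le\cos\theta\le1-\theta^2/4$. Evaluating \eqref{eq:legendre}
and its second derivative at $\phi=0$ gives
\[ \sum_ja_ja_{k-j}=L_k(1)=1,\qquad
   \sum_ja_ja_{k-j}(2j-k)^2=L_k'(1)=\tfrac12k(k+1). \]
Hence $0\le L_k(\cos\phi)\le1-u^2/8$, and
$(1-u^2/8)^4\le\exp(-u^2/2)\le(1+u^2/2)^{-1}$.
\end{proof}

\begin{lm}\label{lm:flat}
If $m,d\ge200$, then there is a probability measure $\mu$ on
$\Delta_{m,d}$ with $(\mu*\mu)(\gamma)\le10^6/h$ for all $\gamma$.
\end{lm}

\begin{proof}
Put $\nu:=m+1$. By appending a slack coordinate we identify
$\Delta_{m,k}$ with $\{\beta\in\ZZ_{\ge0}^\nu\mid|\beta|=k\}$ for each
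$k$; this is compatible with addition. Set
\[ \lambda:=\frac d\nu,\qquad \tau:=\sqrt{d(1+\lambda)},\qquad
   J_0:=\frac{d}{1+\lambda}=\frac{d\nu}{d+\nu}\ge100. \]
Write $a_\beta:=\prod_{i=1}^\nu a_{\beta_i}$ and
$N_k:=\sum_{|\beta|=k}a_\beta$, so that $\sum_kN_kx^k=(1-x)^{-\nu/2}$. We
start from the measure $\mu_0(\beta):=a_\beta/N_d$ on $\Delta_{m,d}$.

First we bound $N_d$ from below. Squaring the generating function shows
that $\Pr(T=k):=N_kN_{2d-k}/h$ defines a random variable $T$, which has
mean $d$ by symmetry. The coefficient of $x^{2d}$ in
$\frac{\nu^2}{4}x^2(1-x)^{-\nu-2}$ equals $h\,\EE[T(2d-T)]$. This gives
\[ \operatorname{Var}T=d^2-\frac{\nu d(2d-1)}{2(\nu+1)}
   =\frac{d(2d+\nu)}{2(\nu+1)}\le\tau^2. \]
By Chebyshev's inequality, $|T-d|<2\tau$ with probability at least $3/4$,
and at most $5\tau$ integers lie in this range. The ratio
$N_{k+1}/N_k=(k+\nu/2)/(k+1)$ decreases in $k$, so $d$ is the most likely
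value of $T$. Therefore
\begin{equation}\label{eq:Nd}
N_d^2\ge h/(7\tau).
\end{equation}

Next, let $J(\beta)$ be the number of coordinates of a vector $\beta$
that exceed $\lambda/2$, and call $\beta$ {\em spread} if
$J(\beta)\ge J_0/24$. Under $\mu_0$ we have $\EE\beta_1=\lambda$ by
symmetry. The coefficient of $x^d$ in $\frac34x^2(1-x)^{-\nu/2-2}$ equals
$N_d\,\EE[\beta_1(\beta_1-1)]$, so
\[ \EE[\beta_1(\beta_1-1)]=\frac{3d(d-1)}{\nu(\nu+2)}\le3\lambda^2. \]
The Paley--Zygmund inequality now gives
\[ \Pr(\beta_1>\lambda/2)\ge\frac{\lambda^2}{4(\lambda+3\lambda^2)}
   \ge\frac{\lambda}{12(1+\lambda)}, \]
whence $\EE J\ge J_0/12$. On the other hand,
$J\le\min\{\nu,d\}\le2J_0$ on $\Delta_{m,d}$. So the spread vectors have
$\mu_0$-measure at least $1/48$. Let $\mu$ be $\mu_0$ conditioned on
being spread. Then $\mu\le48\mu_0$, and every point in the support of
$\mu*\mu$ is spread.

Finally, let $\gamma\in\Delta_{m,2d}$ be spread and put $J:=J(\gamma)$,
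so that $J\ge J_0/24\ge4$. Each of the coordinates counted by $J$ is at
least $\max\{1,\lambda/2\}$, hence at least $b:=(1+\lambda)/3$. By
Lemma~\ref{lm:legendre} and Bernoulli's inequality,
\[ \prod_{i=1}^\nu|L_{\gamma_i}(\cos\phi)|
   \le\bigl(1+\tfrac12b^2\sin^2\phi\bigr)^{-J/4}
   \le\frac1{1+A\sin^2\phi}, \]
where $A:=Jb^2/8\ge\tau^2/1728$. Multiplying the identities
\eqref{eq:legendre} for $k=\gamma_1,\ldots,\gamma_\nu$ and averaging over
$\phi\in[0,\pi]$, we find
\begin{align*}
N_d^2\,(\mu_0*\mu_0)(\gamma)
&=\sum_{\beta\le\gamma,\ |\beta|=d}a_\beta a_{\gamma-\beta}
 =\frac1\pi\int_0^\pi\prod_{i=1}^\nu L_{\gamma_i}(\cos\phi)\,\mathrm d\phi\\
&\le\frac1\pi\int_0^\pi\frac{\mathrm d\phi}{1+A\sin^2\phi}
 =\frac1{\sqrt{1+A}}\le\frac{42}{\tau}.
\end{align*}
Together with \eqref{eq:Nd} this gives
$(\mu*\mu)(\gamma)\le48^2\cdot42\cdot7/h<10^6/h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:doubling}]
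If $m,d\ge200$, then Lemmas~\ref{lm:sample} and~\ref{lm:flat} give
$\sigma(m,d)\ge\sqrt h/64000$. If $m=0$, then $\sigma(m,d)=h=1$.

If $1\le m<200$, apply Lemma~\ref{lm:digits} with $e=\lfloor d/m\rfloor$.
Since $e+1\ge(d+1)/m$ and $h\le(2d+2)^m$, we obtain
$\sigma(m,d)\ge\frac12(8m)^{-m/2}\sqrt h$.

If $d<200$, take $B=\Delta_{m,d}$, so that $|B+B|=h$. A point
$\gamma\in\Delta_{m,2d}$ is a sum of two elements of $B$ in at most
$\prod_i(\gamma_i+1)\le4^d$ ways. Hence $|B|^2\le4^dh$, and
$\sigma(m,d)\ge2^{-d}\sqrt h$.

In each case the factor in front of $\sqrt h$ is bounded below by an
absolute positive constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, lower bound for all $n$ and $d$]
Put $m:=n-2$, $e:=\lfloor d/n\rfloor$, and $d':=d-e$. Then $2d'\ge d$ and
$me\le d$, so
\[ \binom{m+2d}{m}\Big/\binom{m+2d'}{m}
   =\prod_{i=2d'+1}^{2d}\Bigl(1+\frac mi\Bigr)
   \le\Bigl(1+\frac md\Bigr)^{2e}\le\exp(2). \]
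Furthermore, $n-1\ge n/2$ and $d/n<e+1$, so
\[ \binom{n+2d}{n}\Big/\binom{m+2d}{m}
   =\Bigl(1+\frac{2d}{n}\Bigr)\Bigl(1+\frac{2d}{n-1}\Bigr)
   \le8(e+2)^2. \]
As $8\exp(2)<64$, Propositions~\ref{prop:transfer}
and~\ref{prop:doubling} yield
\[ P(n,d)\ge\frac{e+2}{2}\,c_0\sqrt{\binom{m+2d'}{m}}
   \ge\frac{c_0}{16}\sqrt{\binom{n+2d}{n}}.\qedhere \]
\end{proof}

\section{Outlook}\label{sec:outlook}

Small spaces with many products give short determinantal representations
in \cite{BDDHP}. Once they are cut out by real points, they give long
sums of squares. Our conclusions are the following.
\begin{itemize}
\item For fixed $n\ge2$, the Pythagoras number $P(n,d)$ has order
$d^{n/2}$, without any unproved hypothesis (Section~\ref{sec:second}).
\item The upper bound of Choi, Lam, and Reznick is sharp up to an
absolute factor for all $n\ge2$ and $d\ge1$ (Theorem~\ref{thm:main}).
\item Any set of lattice points with a large sumset yields a lower bound
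on $P(n,d)$ (Proposition~\ref{prop:transfer}).
\end{itemize}

Several questions remain. First, does $P(n,d)/d^{n/2}$ converge for fixed
$n\ge3$, and to what? We have made no attempt to optimise our constants.
They are far smaller than the value $\sqrt{2(2^n-n-1)/n!}$ suggested by
the conditional argument of \cite{Scheiderer}, while \eqref{eq:CLR} gives
the upper bound $\sqrt{2^{n+1}/n!}$.

Second, we bypass the Iarrobino--Kanev conjecture and do not prove it.
The spaces $U$ of Section~\ref{sec:second} do in general satisfy
quadratic relations, which come from exchanging the two indices in
Lemma~\ref{lm:products}. Can the point set $Z$ be deformed so that these
relations disappear, at the cost of a constant factor in $\dim U$?

Finally, our spaces for fixed $n$ are explicit, but Lemma~\ref{lm:count}
finds a long sum of squares in $U\cdot U$ only by counting parameters.
For $n\ge3$ it would be interesting to write down a polynomial with small
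integer coefficients whose length has order $d^{n/2}$.

\begin{thebibliography}{99}

\bibitem{BDS} G.~Blekherman, A.~Dunbar, and R.~Sinn,
Pythagoras numbers for ternary forms, preprint (2024).

\bibitem{BSSV} G.~Blekherman, R.~Sinn, G.~G.~Smith, and M.~Velasco,
Sums of squares and quadratic persistence on real projective varieties,
J.~Eur.~Math.~Soc.~24 (2022), 925--965.

\bibitem{BDDHP} A.~Boralevi, J.~van Doornmalen, J.~Draisma,
M.~E.~Hochstenbach, and B.~Plestenjak,
Uniform determinantal representations, arXiv:1607.04873 (2016).

\bibitem{CDLR} M.~D.~Choi, Z.~D.~Dai, T.~Y.~Lam, and B.~Reznick,
The Pythagoras number of some affine algebras and local algebras,
J.~Reine Angew.~Math.~336 (1982), 45--82.

\bibitem{CLR} M.~D.~Choi, T.~Y.~Lam, and B.~Reznick,
Sums of squares of real polynomials,
Proc.~Sympos.~Pure Math.~58, Part~2 (1995), 103--126.

\bibitem{ChungYao} K.~C.~Chung and T.~H.~Yao,
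On lattices admitting unique Lagrange interpolations,
SIAM J.~Numer.~Anal.~14 (1977), 735--743.

\bibitem{ErdosRenyi} P.~Erd\H{o}s and A.~R\'enyi,
Additive properties of random sequences of positive integers,
Acta Arith.~6 (1960), 83--110.

\bibitem{GGR} A.~V.~Geramita, D.~Gregory, and L.~Roberts,
Monomial ideals and points in projective space,
J.~Pure Appl.~Algebra 40 (1986), 33--62.

\bibitem{GHM} A.~V.~Geramita, B.~Harbourne, and J.~Migliore,
Star configurations in $\mathbb P^n$, J.~Algebra 376 (2013), 279--299.

\bibitem{Hilbert} D.~Hilbert,
\"Uber die Darstellung definiter Formen als Summe von Formenquadraten,
Math.~Ann.~32 (1888), 342--350.

\bibitem{IK} A.~Iarrobino and V.~Kanev,
{\em Power Sums, Gorenstein Algebras, and Determinantal Loci},
Lecture Notes in Math.~1721, Springer, Berlin (1999).

\bibitem{Martin} A.~Martin,
Unitarity and high-energy behavior of scattering amplitudes,
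Phys.~Rev.~129 (1963), 1432--1436.

\bibitem{Parrilo} P.~A.~Parrilo,
Semidefinite programming relaxations for semialgebraic problems,
Math.~Program.~96 (2003), 293--320.

\bibitem{Pfister} A.~Pfister,
Zur Darstellung definiter Funktionen als Summe von Quadraten,
Invent.~Math.~4 (1967), 229--237.

\bibitem{Scheiderer} C.~Scheiderer,
Sum of squares length of real forms, Math.~Z.~286 (2017), 559--570.

\bibitem{Szego} G.~Szeg\H{o}, {\em Orthogonal Polynomials}, 4th ed.,
Amer.~Math.~Soc., Providence (1975).

\end{thebibliography}
\end{document}
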